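\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain} \newtheorem{proposition}{Proposition}[section]
\theoremstyle{plain} \newtheorem{lemma}{Lemma}[section]
\theoremstyle{plain} \newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition} \newtheorem{definition}{Definition}[section]
\theoremstyle{remark} \newtheorem{remark}{Remark}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\tCF}{\underline{CF}}
\newcommand{\tHF}{\underline{HF}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}

\title{A Short Proof that the Integral Cohomology Ring Determines $HF^\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

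\begin{abstract}
In \cite{lidman}, Lidman shows that for a torsion Spin$^c$ structure $\s$, the group $HF^\infty(Y,\s;\Z)$ depends only on the integral cohomology ring of $Y$. We give a short proof. By counting towers in one surgery exact sequence, we find that some integer combination of the chain maps in the sequence is a quasi-isomorphism, without computing any of them. An elementary bordism argument does the rest. Torsion in $H_1(Y)$ needs no separate treatment.
\end{abstract}

\section{Introduction}

Let $Y$ be a closed, connected, oriented three-manifold with a torsion Spin$^c$ structure $\s$. With totally twisted coefficients, the infinity flavor of Heegaard Floer homology is $\Z[U,U^{-1}]$ for every such pair \cite{hfpa}. The untwisted group is more interesting: it has rank 8 over $\Z[U,U^{-1}]$ for $\#^3 S^1\times S^2$, but rank 6 for $\T^3$. Ozsv\'ath and Szab\'o conjectured in \cite{plumbed} that it is governed by the triple cup product form
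\[
(x,y,z)\mapsto \langle x\smile y\smile z,[Y]\rangle,\qquad x,y,z\in H^1(Y;\Z).
\]
Our purpose is to give a simpler proof of the main theorem of \cite{lidman}.

\begin{theorem}[Lidman]\label{main}
Let $\s_1$ and $\s_2$ be torsion Spin$^c$ structures on $Y_1$ and $Y_2$. Suppose that $H^*(Y_1;\Z)$ and $H^*(Y_2;\Z)$ are isomorphic graded rings, or just that the two triple cup product forms are isomorphic. Then
\[
HF^\infty(Y_1,\s_1;\Z)\cong HF^\infty(Y_2,\s_2;\Z)
\]
as relatively $\Z$-graded $\Z[U,U^{-1}]$-modules.
\end{theorem}

The proof in \cite{lidman} first removes the torsion from $H_1$, using a lemma of Manolescu which rests on the classification of discriminant forms of lattices. It then quotes the classification of three-manifolds up to $\pm1$-surgeries on nullhomologous knots, due to Cochran, Gerges, and Orr \cite{cgo}, and the invariance of $HF^\infty$ under nonzero surgeries on such knots \cite{plumbed}. Lidman later computed $HF^\infty$ mod 2 by the link surgery formula \cite{triplecup}; this subsumes the mod 2 rank calculations for $b_1=3,4$ in \cite{lidman}, which we do not revisit. The monopole analogue of Theorem~\ref{main} is due to Kronheimer and Mrowka \cite[Section 35]{km}, and Lin and Miller Eismeier \cite{lme} compute that group over $\Z$. Applying these results to $HF^\infty$ requires the isomorphism between the two theories \cite{klt}.

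Closest to our argument is the work on negative definite cobordisms of Ozsv\'ath and Szab\'o \cite[Proposition 9.4]{absgraded} and its twisted version by Behrens and Golla \cite[Section 4]{bg}. There, a specified 2-handle map is shown to be an isomorphism on $HF^\infty$. The proof in \cite{absgraded} has two cases, one using the vanishing theorem for $b_2^+>0$ and the other an exact sequence in which $b_1$ jumps. We use none of these results. The simplification comes from asking only that \emph{some} quasi-isomorphism exist.

The argument runs as follows. A grading-preserving chain map between totally twisted complexes acts on homology by an integer, and the integers which occur form an ideal (Section~\ref{review}). This ideal does not depend on the Spin$^c$ structures (Section~\ref{basepoint}). If the ideal associated to a map in the surgery sequence were contained in $p\Z$, the map would kill every tower mod $p$, and a count shows that this is impossible (Section~\ref{counting}). Hence $HF^\infty$ is unchanged by surgeries on rationally nullhomologous knots which preserve $b_1$. Such surgeries connect any two manifolds with the same triple cup product form. This last fact, and the use of bordism over a torus to prove it, are due to Cochran, Gerges, and Orr; we give a complete proof in Section~\ref{bordism}.

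Apart from the construction and invariance of the complexes, we quote two results from Floer theory, Theorems~\ref{twisted} and \ref{triangle} below. The first is the calculation of twisted $HF^\infty$, which is already needed to fix the signs in the definition of $HF^\infty(Y,\s;\Z)$. The second is the surgery exact sequence.

\section{Review of Twisted Coefficients}\label{review}

In this section we recall what we need from \cite[Section 8]{hfpa} and define the ideal mentioned above. Let $R=\Z[H_2(Y)]$ and let $\s$ be torsion. Given an admissible Heegaard diagram $(\Sigma,\alpha,\beta,z)$, the complex $\tCF^\infty(Y,\s)$ is the free $R[U,U^{-1}]$-module on the finitely many $x\in\T_\alpha\cap\T_\beta$ with $\s_z(x)=\s$, and
\begin{equation}\label{differential}
\partial_z x=\sum_y\ \sum_{\substack{\phi\in\pi_2(x,y)\\ \operatorname{ind}(\phi)=1}}\#(\mathcal{M}(\phi)/\mathbb{R})\; e^{h(\phi)}\,U^{n_z(\phi)}\,y .
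\end{equation}
Here $h(\phi)\in H_2(Y)$ is obtained by closing $\phi$ up to an element of $\pi_2(x_0,x_0)$, using fixed classes joining a generator $x_0$ to the others, and capping off its domain with compressing disks. The complex is relatively $\Z$-graded, with $R$ in degree $0$ and $U$ in degree $-2$. Any two choices of diagram are related by $R[U]$-linear quasi-isomorphisms, in both directions, preserving the relative grading.

\begin{theorem}[Ozsv\'ath-Szab\'o {\cite[Theorem 10.12]{hfpa}}]\label{twisted}
For $\s$ torsion, there is a unique equivalence class of orientation systems for which the homology of $\tCF^\infty(Y,\s)$ is $\Z[U,U^{-1}]$ with trivial action of $H_2(Y)$.
\end{theorem}

As usual, $HF^\infty(Y,\s;\Z)$ denotes the homology of $\tCF^\infty(Y,\s)\otimes_R\Z$ for this preferred system. We normalize the grading of $\tCF^\infty(Y,\s)$ so that its homology is $\Z$ in each even degree.

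For a prime $p$, write $\tHF^\infty(Y,\s;\F_p)$ and $\tHF^+(Y,\s;\F_p)$ for the homology of $\tCF^\infty\otimes_\Z\F_p$ and of its quotient $\tCF^+\otimes_\Z\F_p$. These groups are still totally twisted, and the first is $\F_p[U,U^{-1}]$. Omitting $\s$ means summing over all Spin$^c$ structures.

Let $M$ be a compact, connected, oriented three-manifold with torus boundary, and let $M_\gamma$ be its Dehn filling along a slope $\gamma$. If $\gamma$ has infinite order in $H_1(M)$, the exact sequence of $(M_\gamma,M)$ gives $H_2(M)\cong H_2(M_\gamma)$. All such fillings therefore share the coefficient ring $R=\Z[H_2(M)]$. The following is the surgery exact sequence of \cite[Section 9]{hfpa}, in the twisted form recorded in \cite[Proposition 2.5]{bg}.

\begin{theorem}[Ozsv\'ath-Szab\'o]\label{triangle}
Let $\mu$ and $\lambda$ be oriented slopes on $\partial M$ meeting once, such that $\mu$, $\lambda$, and $\mu+\lambda$ have infinite order in $H_1(M)$. After possibly exchanging $\mu$ and $\lambda$, there is for every prime $p$ an exact sequence of $R[U]$-modules
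\[
\tHF^+(M_\mu;\F_p)\xrightarrow{\ F\ }\tHF^+(M_{\mu+\lambda};\F_p)\xrightarrow{\ G\ }\tHF^+(M_\lambda;\F_p).
\]
Each of $F$ and $G$ is a signed sum, finite on each element, of the maps associated to the Spin$^c$ structures on the corresponding 2-handle cobordism.
\end{theorem}

We will use only a formal feature of the definition of the summands \cite{triangles}: a summand between torsion Spin$^c$ structures is induced by a homogeneous $R[U]$-linear chain map between the integral complexes $\tCF^\infty$.

\begin{remark}
It does not matter which orientation systems are used in Theorem~\ref{triangle}. Changing the system twists the $R$-module structure of a complex by a character $H_2(Y)\to\{\pm1\}$, through which $H_2(Y)$ then acts on its homology. If an $R$-linear map between complexes $\tCF^\infty$ is nonzero on homology, its source and target must have the same character. It is then $R$-linear for the preferred systems as well.
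\end{remark}

\begin{definition}
Let $C=\tCF^\infty(Y,\s)$ and $C'=\tCF^\infty(Y',\s')$, where $\s$ and $\s'$ are torsion, and fix an identification $H_2(Y)\cong H_2(Y')$. A grading-preserving $R[U]$-linear chain map $C\to C'$ induces multiplication by an integer from $H_0(C)\cong\Z$ to $H_0(C')\cong\Z$. Let $J(C,C')$ be the set of integers arising in this way.
\end{definition}

Since chain maps can be added and subtracted, $J(C,C')$ is an ideal of $\Z$. Any homogeneous $R[U]$-linear chain map $C\to C'$ acts on homology by $mU^k$ for some $m\in J(C,C')$: if its degree is odd it acts by zero, and otherwise we can make its degree zero by multiplying by a power of $U$.

\begin{lemma}\label{untwist}
If $J(C,C')=\Z$, then $HF^\infty(Y,\s;\Z)\cong HF^\infty(Y',\s';\Z)$ as relatively graded $\Z[U,U^{-1}]$-modules.
\end{lemma}
\begin{proof}
A map $f$ realizing $1\in J(C,C')$ is a quasi-isomorphism by Theorem~\ref{twisted}. Its cone $E$ is an acyclic complex of free modules over $R=\Z[t_1^{\pm1},\dots,t_n^{\pm1}]$. The exact sequence
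\[
0\to E\xrightarrow{\,t_n-1\,}E\to E/(t_n-1)E\to 0
\]
shows that $E/(t_n-1)E$ is acyclic, and this complex is free over the ring in the remaining variables. Repeating, we find that $E\otimes_R\Z$ is acyclic. Thus $f\otimes_R\Z$ is a quasi-isomorphism.
\end{proof}

\section{Eliminating the Spin$^c$ Structure}\label{basepoint}

We next show that all torsion Spin$^c$ structures on $Y$ have the same complex. The isomorphism is the familiar one between the two basepoints of a knot diagram; see \cite{rational} and the map $\Theta^K$ in \cite[Section 5]{lidman}.

\begin{lemma}\label{move}
Let $\s$ and $\s'$ be torsion Spin$^c$ structures on $Y$. For suitable diagrams, $\tCF^\infty(Y,\s)\cong\tCF^\infty(Y,\s')$ as relatively graded complexes over $R[U,U^{-1}]$.
\end{lemma}
\begin{proof}
Take a knot $K$ Poincar\'e dual to the torsion class $\s-\s'$ and a doubly pointed diagram $(\Sigma,\alpha,\beta,z,w)$ for $K$, admissible for $z$. The difference $\s_z(x)-\s_w(x)$ is dual to $K$, suitably oriented \cite[Lemma 2.19]{hf}. So we may assume that $\s_z(x)=\s$ exactly when $\s_w(x)=\s'$, and the two complexes have the same generators.

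For $\phi\in\pi_2(x,x)$, the number $n_z(\phi)-n_w(\phi)$ is, up to sign, the intersection number of $K$ with the capped-off domain of $\phi$. It vanishes because $K$ is rationally nullhomologous. It follows that the diagram is also admissible for $w$, and that there is an integer-valued function $A$ on the generators with
\[
A(x)-A(y)=n_z(\phi)-n_w(\phi)\qquad\text{for all }\phi\in\pi_2(x,y).
\]
Use the same almost complex structures, orientation system, and classes $h(\phi)$ for both basepoints. By (\ref{differential}), the isomorphism $x\mapsto U^{A(x)}x$ carries $\partial_z$ to $\partial_w$, and it preserves relative gradings. Since it is $R$-linear, the system preferred for $\s$ is also preferred for $\s'$.
\end{proof}

By composing with these isomorphisms and with the maps for changes of diagram, we see that $J(C,C')$ depends only on $Y$, $Y'$, and the identification of their second homology groups. We write it as $J(Y,Y')$.

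\section{Counting Towers and the Proof of Theorem~\ref{main}}\label{counting}

Following \cite{cgo}, call a surgery on a rationally nullhomologous knot \emph{non-longitudinal} if it preserves $b_1$. All of our surgeries are integral, meaning that they come from attaching a 2-handle. The aim of this section is to show that a non-longitudinal surgery preserves $HF^\infty$.

For example, let $Y'$ be $+1$-surgery on a knot in a homology sphere $Y$. The pair fits into two exact sequences, whose third terms are the $0$-surgery and the $+2$-surgery. We use the second. The $+2$-surgery has two towers while $Y$ and $Y'$ have one each, so neither map adjacent to it can vanish on towers.

In general, let $t(Y)=|\Tors H_1(Y)|$. This is the number of torsion Spin$^c$ structures on $Y$.

\begin{lemma}\label{third}
Let $Y'$ be a non-longitudinal surgery on $K\subset Y$, with exterior $M$, meridian $\mu$, and framing curve $\lambda$. For suitable orientations of these curves, $\mu$, $\lambda$, and $\mu+\lambda$ have infinite order in $H_1(M)$, and
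\[
t(M_{\mu+\lambda})=t(M_\mu)+t(M_\lambda).
\]
\end{lemma}
\begin{proof}
The meridian has infinite order because $K$ is rationally nullhomologous, and then so does $\lambda$ because $b_1(Y')=b_1(Y)$. By Poincar\'e duality, the image of $H_1(\partial M)$ in $H_1(M)/\Tors$ has rank one. Let $v$ generate it, and let $d$ be the divisibility of $v$. Orient the curves so that $\mu\mapsto av$ and $\lambda\mapsto bv$ with $a,b>0$; then $\mu+\lambda\mapsto(a+b)v$. If a slope $\gamma$ maps to $kv$ with $k>0$, then $\Tors H_1(M)$ injects into $H_1(M_\gamma)$ with quotient $(H_1(M)/\Tors)/\langle kv\rangle$. Hence $t(M_\gamma)=kd\,|\Tors H_1(M)|$, which is linear in $k$.
\end{proof}

\begin{proposition}\label{invariance}
If $Y'$ is obtained from $Y$ by a non-longitudinal surgery, then $HF^\infty(Y,\s;\Z)\cong HF^\infty(Y',\s';\Z)$, as relatively graded $\Z[U,U^{-1}]$-modules, for all torsion $\s$ and $\s'$.
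\end{proposition}
\begin{proof}
Orient $\mu$ and $\lambda$ as in Lemma~\ref{third} and order them as in Theorem~\ref{triangle}. By Lemma~\ref{untwist}, it is enough to show that
\[
J(M_\mu,M_{\mu+\lambda})=\Z=J(M_{\mu+\lambda},M_\lambda).
\]
We fix a prime $p$ and show that neither ideal lies in $p\Z$.

If $P$ is an $\F_p[U]$-module in which each element is killed by a power of $U$, let $\rk P$ be the rank of $\Hom_{\F_p}(P,\F_p)$ over $\F_p[[U]]$. This is additive in short exact sequences. It equals $1$ for the tower $\F_p[U,U^{-1}]/\F_p[U]$, and $0$ for a module killed by a single power of $U$.

For each of our three slopes $\gamma$, let $P_\gamma$ be the sum of the groups $\tHF^+(M_\gamma,\s;\F_p)$ over torsion $\s$, and let $T_\gamma\subset P_\gamma$ be the image of $\tHF^\infty$. For torsion $\s$, the complex $\tCF^+$ vanishes in low degrees and agrees with $\tCF^\infty$ in high degrees. By Theorem~\ref{twisted}, $T_\gamma$ is therefore a sum of $t(M_\gamma)$ towers, and $P_\gamma/T_\gamma$ is killed by a power of $U$. Thus
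\[
\rk P_\gamma=t(M_\gamma),\qquad \rk(P_\gamma/T_\gamma)=0.
\]

A Spin$^c$ structure on $M_\gamma$ is torsion exactly when its first Chern class vanishes on $H_2(M)$. So a Spin$^c$ structure on either cobordism is torsion at both ends or at neither, and Theorem~\ref{triangle} restricts to an exact sequence
\[
P_\mu\xrightarrow{\ F\ }P_{\mu+\lambda}\xrightarrow{\ G\ }P_\lambda .
\]
Exactness and Lemma~\ref{third} give
\[
\rk\im F+\rk\im G=t(M_\mu)+t(M_\lambda).
\]
As $\rk\im F\le t(M_\mu)$ and $\rk\im G\le t(M_\lambda)$, both images have positive rank.

Suppose that $J(M_\mu,M_{\mu+\lambda})\subset p\Z$. Then the chain map underlying each summand of $F$, whichever torsion Spin$^c$ structures it connects, induces zero on $\tHF^\infty$ mod $p$. So $F$ vanishes on $T_\mu$. But then $\im F$ is a quotient of $P_\mu/T_\mu$ and has rank zero, a contradiction. The same reasoning with $G$ shows that $J(M_{\mu+\lambda},M_\lambda)\not\subset p\Z$.
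\end{proof}

The remaining ingredient is purely topological. It is part of \cite[Theorem 5.1]{cgo}, and we prove it in the next section.

\begin{proposition}[Cochran-Gerges-Orr]\label{sequence}
If $Y_1$ and $Y_2$ have isomorphic triple cup product forms, then a finite sequence of non-longitudinal surgeries turns $Y_1$ into $Y_2$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
A graded ring isomorphism restricts to an isomorphism $\psi:H^1(Y_1)\to H^1(Y_2)$ which preserves the triple cup product form up to an overall sign. The form is trilinear, so one of $\pm\psi$ preserves it exactly. Now apply Proposition~\ref{invariance} to each surgery provided by Proposition~\ref{sequence}, with any torsion Spin$^c$ structures on the intermediate manifolds. If there are no surgeries, apply Lemma~\ref{move} instead.
\end{proof}

\section{Proof of the Existence of Surgery Sequences}\label{bordism}

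We prove Proposition~\ref{sequence} by finding a cobordism, arranging that it has only 2-handles, and attaching these in a good order. Let $n=b_1(Y_1)=b_1(Y_2)$.

\medskip
\noindent\emph{Finding a cobordism.} Choose bases of $H^1(Y_1)$ and $H^1(Y_2)$ which correspond under the isomorphism of forms. They define maps $f_i:Y_i\to\T^n$ which are onto on $H_1$. Since $H^3(\T^n)$ is spanned by triple products, $(f_1)_*[Y_1]=(f_2)_*[Y_2]$. The oriented bordism groups $\Omega_1$, $\Omega_2$, and $\Omega_3$ of a point vanish, so the natural map $\Omega_3(\T^n)\to H_3(\T^n)$ is an isomorphism \cite{connerfloyd}. Hence $f_1$ and $f_2$ extend over an oriented cobordism $W$ from $Y_1$ to $Y_2$, which we make connected by taking connected sums. Let $\rho:H_1(W)\to\Z^n$ be the induced map.

\medskip
\noindent\emph{Removing the 1- and 3-handles.} Build $W$ from $Y_1$ by attaching 1-, 2-, and 3-handles, in that order. The 2-handles form a cobordism $V$ from $Y_1\#^k(S^1\times S^2)$ to $Y_2\#^l(S^1\times S^2)$. For each of the $k+l$ summands $S^1\times S^2$, choose a circle in $\partial V$ meeting its sphere $\{pt\}\times S^2$ transversely once and missing the other such spheres. Since $\rho$ is onto on each $H_1(Y_i)$, we can modify the circles inside the summands $Y_i$ so that $\rho$ vanishes on them. Make them disjoint, and attach 2-handles to $V$ along them with any framings.

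On the boundary, this cancels the summands $S^1\times S^2$. The result is a cobordism $X$ from $Y_1$ to $Y_2$, and $\rho$ descends to a surjection $H_1(X)\to\Z^n$. Since a 2-handle turned upside down is again a 2-handle, $X$ is the trace of surgery on a framed link $L=K_1\cup\dots\cup K_r\subset Y_1$. The group $H_1(X)=H_1(Y_1)/\langle K_1,\dots,K_r\rangle$ has rank at least $n$, so each $K_i$ is rationally nullhomologous.

\medskip
\noindent\emph{Ordering the 2-handles.} We induct on $r$, there being nothing to prove for $r=0$. Because the $K_i$ are rationally nullhomologous, their meridians form a basis of the kernel of $H_1(Y_1-L;\Q)\to H_1(Y_1;\Q)$. The framing curves lie in this kernel, and their coordinates form the symmetric rational linking matrix $(q_{ij})$. Surgery on a sublink therefore raises $b_1$ by the nullity of the corresponding principal submatrix. In particular, $(q_{ij})$ is nonsingular.

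We may assume that some $q_{ii}$ is nonzero. Indeed, if the diagonal vanishes then some $q_{ij}\neq0$, and sliding $K_i$ over $K_j$ replaces $q_{ii}$ by $\pm2q_{ij}$. Surgery on $K_i$ alone is then non-longitudinal; call the result $Y_1'$. In $H_1(Y_1-K_i;\Q)$, each other component is a multiple of the meridian of $K_i$, and the surgery kills this class. So $Y_2$ is surgery on a link of $r-1$ rationally nullhomologous knots in $Y_1'$, and $b_1(Y_1')=n$. This completes the induction and the proof of Proposition~\ref{sequence}. \qed

\end{document}
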